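\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ft}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bset}{\{0,1\}}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\Sort}{\mathsf{Sort}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\poly}{\operatorname{poly}}

\title{Perfect Zero Knowledge from a Random Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
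Hash functions are known to give statistically hiding commitments and
statistical zero knowledge arguments. The perfect versions of these
primitives have so far required additional structure, such as a group or a
one-way permutation. We show that a random oracle suffices. First, we
construct a non-interactive commitment scheme that runs in strict
polynomial time, is perfectly hiding for \emph{every} oracle, and is binding
when the oracle is random. Second, we give perfect zero knowledge arguments
for $\NP$ in the random oracle model, including succinct non-interactive
ones. Third, we construct a one-way and collision-resistant function that
is exactly regular for every oracle. By a theorem of Rudich and of Kahn,
Saks and Smyth, no such function can be a permutation.

All three results come from one construction. We secret-share the input,
hash each share to a single bit, and combine these bits with a Boolean
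function whose shortest certificate is more than twice as long as its real
degree. The low degree makes the output exactly independent of the secret,
and the long certificates make it hard to control.
\end{abstract}

\section{Introduction}

A commitment scheme lets a sender fix a message now and reveal it later. It
is \emph{statistically hiding} if the receiver's views for any two messages
are at negligible distance, and \emph{perfectly hiding} if they are
identically distributed. Commitments of the second kind are the classical
route to perfect zero knowledge arguments for $\NP$ \cite{BCC88,NOVY98}.

The assumptions needed for statistical hiding are well understood.
Collision-resistant hashing gives it in two messages \cite{DPP97,HM96}, and
one-way functions give it with more interaction \cite{HNORV09}. Perfect
hiding is known from algebraic assumptions such as the hardness of discrete
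logarithms \cite{Ped91}, and from one-way permutations \cite{NOVY98}. In
those constructions, the group law or the bijectivity of the permutation is
what makes two distributions coincide exactly.

This paper asks whether such structure is necessary. We work in the random
oracle model \cite{BR93}, where the only source of hardness is a uniformly
random function and adversaries are limited only in their number of queries.
To our knowledge, no perfectly hiding commitment scheme with polynomially
many queries was known in this model, with any number of rounds. We
construct one with a single message. Our results fall into three groups.

Throughout, honest algorithms run in strict polynomial time and toss fair
coins. A \emph{$2^\lambda$-query adversary} is a classical algorithm of
unbounded running time that makes at most $2^\lambda$ oracle queries,
counting those needed to verify its output.

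\subsection{Group 1: Perfectly Hiding Commitments}

\noindent\textbf{Motivation.}
The usual commitment to $v$ in the random oracle model is $H(v,r)$ for a
long random string $r$. For almost every $H$, the distributions of $H(0,r)$
and $H(1,r)$ are very close but not equal. Lengthening $r$ or applying an
extractor shrinks this error without removing it.

\medskip\noindent\textbf{Additional Context.}
An unbounded receiver can read every oracle entry that the sender might
touch, and each setting of those entries has positive probability. So a
scheme that is perfectly hiding in the random oracle model must be perfectly
hiding for every oracle, including constant and adversarial ones. The sender
must achieve this exact equality while seeing an exponentially small part of
the oracle. The standard way to get such an equality is through a
permutation, but one-way permutations cannot be built from a random oracle
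\cite{Rud88,KSS00}.

\medskip\noindent\textbf{Our Results.}
We show that this obstacle can be bypassed.

\begin{theo}\label{thm:com}
There is a non-interactive commitment scheme, with messages and commitments
of length $B=\Theta(\lambda\log\lambda)$, such that:
\begin{enumerate}
\item For every oracle and every message, the commitment is exactly uniform
over $B$-bit strings.
\item Given a random oracle, a $2^\lambda$-query adversary opens some
commitment to two different messages with probability at most $2^{-\lambda}$.
\end{enumerate}
\end{theo}

\subsection{Group 2: Perfect Zero Knowledge Arguments}

\noindent\textbf{Motivation and Context.}
Naor, Ostrovsky, Venkatesan and Yung \cite{NOVY98} based perfect zero
knowledge arguments for $\NP$ on one-way permutations. Haitner et al.\
\cite{HNORV09} weakened the assumption to one-way functions, at the price of
a negligible simulation error. The non-interactive setting looks similar.
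Perfect zero knowledge is known from bilinear groups \cite{GOS12}, while the
hash-based arguments that follow Kilian and Micali
\cite{Kil92,Mic00,BCS16} are statistical zero knowledge.

\medskip\noindent\textbf{Our Results.}
In the random oracle model, we remove the error in both settings. The
interactive result does not program the oracle.

\begin{theo}\label{thm:zk}
Every language in $\NP$ has a public-coin interactive argument with perfect
completeness that is perfect zero knowledge, against arbitrary verifiers,
for every oracle. Given a random oracle, its soundness error against
$2^\lambda$-query adversaries is at most $\poly(|x|,\lambda)\cdot2^{-\lambda}$.
\end{theo}

\begin{theo}\label{thm:nizk}
Every language in $\NP$ has a non-interactive argument with perfect
completeness and proofs of length $\poly(\lambda)\cdot\log|x|$ such that:
\begin{enumerate}
\item Given a random oracle, a $2^\lambda$-query adversary outputs a false
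statement with an accepted proof with probability at most $2^{-\lambda}$.
\item For every oracle, the distribution of the proof does not depend on the
witness.
\item A simulator that programs the random oracle at one point produces
exactly the real joint distribution of the proof and the entire oracle.
\end{enumerate}
\end{theo}

\subsection{Group 3: Regular One-Way Functions}

\noindent\textbf{Motivation and Context.}
Call a function \emph{exactly regular} if all points of its codomain have
the same number of preimages. A permutation is the case of one preimage. A
compressing random function is nearly regular, and one might expect the
impossibility result of \cite{Rud88,KSS00} to cover every exactly regular
function.

\medskip\noindent\textbf{Our Results.}
It does not, even if we also ask for collision resistance.

\begin{theo}\label{thm:reg}
There is a polynomial-time oracle algorithm computing a function
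$h^f\colon\bset^N\to\bset^B$, with $B=\Theta(\lambda\log\lambda)$ and
$N=\Theta(\lambda^2\log^3\lambda)$, that is exactly regular for every oracle
$f$. For random $f$, a $2^\lambda$-query adversary finds a collision with
probability at most $2^{-\lambda}$. The same bound holds for inverting $h^f$
on the image of a random input.
\end{theo}

The number of preimages in Theorem~\ref{thm:reg} has to be exponential in
$\lambda$; see Section~\ref{sec:cons}.

\subsection{Overview of Our Techniques}

\subsubsection{The Hash Function (Proof Overview for Theorems~\ref{thm:com} and~\ref{thm:reg})}

Split the message into $n$ shares $u_1,\dots,u_n$ so that any $t$ of them
are uniform and independent. Use the oracle to turn each share into one bit,
$x_j=f(j,u_j)$. These bits may reveal the message, since we assume nothing
about $f$. However, no real polynomial of degree $t$ in $x_1,\dots,x_n$
correlates with the message, because each of its monomials sees at most $t$
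shares.

We therefore publish only a compressed string. We cut $x$ into $B$ blocks
and apply a Boolean function $\Gamma$ of real degree $d$ to each block.
\emph{Every} function of the $B$ output bits has degree at most $dB$ in $x$.
With $t=dB$, the output is exactly independent of the message.

For binding, we use a sharing scheme that is list recoverable. This means
that the adversary's queries cover more than about $t$ shares of only a few
sharings. Consider one of these at the moment it crosses the threshold.
About $t$ of its bits are known, and at most $t$ more are in common with any
competing sharing. So about $2d$ bits per block are fixed on average. If
fixing $2d$ inputs never determines $\Gamma$, then a constant fraction of
the output bits are still unpredictable, and a collision is exponentially
unlikely.

The two requirements on $\Gamma$ pull in opposite directions. A parity, for
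example, is determined by $d$ inputs. We use the four-bit sortedness
function composed with itself. It has degree at most $4$, and all of its
certificates have length at least $9$.

\medskip\noindent\textbf{Comparison to Prior Work.}
Each ingredient has been used before. Maurer and Tessaro \cite{MT07} and
Haitner, Ishai, Omri and Shaltiel \cite{HIOS15} extend the domain of a
random function by hashing the symbols of a list-recoverable encoding.
Yamakawa and Zhandry \cite{YZ24} hash each symbol of a folded Reed--Solomon
codeword to one bit. Our binding analysis is of the same type as the
classical lower bounds in these works. The link between secret sharing and
low-degree polynomials is developed by Bogdanov, Ishai, Viola and Williamson
\cite{BIVW16}. The sortedness function is due to Ambainis \cite{Amb06}, and
its certificates under composition are studied in \cite{OST+14}; see also
\cite{Tal13}. What we add is the observation that a gap of more than two
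between degree and certificate length gives exact hiding and binding at once.

\subsubsection{The Arguments (Proof Overview for Theorems~\ref{thm:zk} and~\ref{thm:nizk})}

We commit to a zero knowledge PCP bit by bit and open the positions that the
verifier asks for, following \cite{GMW91,BCC88,Kil92,Mic00}. Unopened
commitments are exactly uniform, so the compilation introduces no simulation
error. We use a PCP that can be sampled exactly with fair coins.

\subsection{Other Works on Exact Statements About Random Oracles}

The closest earlier result is the recent theorem of Fleming et al.\
\cite{FGG+26} that $\PPAD$ is hard on average relative to a random oracle.
They modify the Yamakawa--Zhandry problem so that it stays hard while a
counting argument guarantees a solution for every oracle. Inverting the
function of Theorem~\ref{thm:reg} is also a hard problem that always has a
solution. A commitment scheme needs more than this. The numbers of openings
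to different messages must be equal, openings must be efficiently samplable,
and a second opening must be hard to find even when the adversary chooses
the first.

\section{Technical Preliminaries}

\subsection{Oracles, Commitments and Arguments}

Logarithms are base two. By prefixing queries, one random oracle provides
several independent random functions with any prescribed output lengths. We
identify $\pmo$ with $\bset$ when convenient.

A non-interactive commitment scheme is an oracle algorithm that maps a
message $v$ to a commitment and an opening, together with a deterministic
oracle algorithm that checks openings. An argument for a language $\Lang$ in
$\NP$ is a protocol in which the honest prover is efficient when given a
witness, and soundness is required only against query-bounded provers.

\begin{defi}\label{def:pzk}
An interactive argument is \emph{perfect zero knowledge for every oracle} if
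there is a polynomial-time simulator, with black-box access to the oracle
and to the verifier, that satisfies the following. For every oracle, every
verifier, and every $x\in\Lang$ with any witness, the simulator fails with
probability at most $1/2$. Conditioned on not failing, its output is
distributed exactly as the verifier's view.
\end{defi}

\subsection{The Combining Function}

The degree of a function on $\pmo^k$ is the degree of its multilinear real
expansion. We use the standard fact that a nonzero function of degree at
most $d$ is nonzero on at least a $2^{-d}$ fraction of the cube. Define
\[
\Sort(x_1,x_2,x_3,x_4)=\tfrac12\,(x_1x_2+x_2x_3+x_3x_4-x_1x_4).
\]
This equals $x_1x_2$ if $x_1=x_3$ and $x_3x_4$ otherwise, so it takes values
in $\pmo$. Let $\Gamma\colon\pmo^{16}\to\pmo$ be $\Sort$ applied to four
copies of $\Sort$ on disjoint variables.

\begin{lemma}\label{lem:gadget}
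The degree of $\Gamma$ is at most $4$. If at most $8$ inputs of $\Gamma$ are
fixed and the others are uniform and independent, then $\Gamma$ takes each
value with probability at most $15/16$.
\end{lemma}

\begin{proof}
The degree bound holds because $\Sort$ has degree $2$.

Fixing two inputs of $\Sort$ leaves a non-constant function. Indeed, if the
two free inputs are adjacent on the cycle $1,2,3,4$, then their product has
a nonzero coefficient. Otherwise the restriction is plus or minus one of the
free inputs, because
\[
\Sort=x_2\tfrac{x_1+x_3}{2}+x_4\tfrac{x_3-x_1}{2}
     =x_1\tfrac{x_2-x_4}{2}+x_3\tfrac{x_2+x_4}{2}.
\]

Now fix at most $8$ inputs of $\Gamma$. At most two inner copies have three
or more fixed inputs, so two inner copies remain non-constant. They have
disjoint variables, so they can take all four pairs of values. Hence the
restriction of $\Gamma$ is non-constant. For each $y\in\pmo$, the restriction
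of $\Gamma-y$ is a nonzero function of degree at most $4$, so it is nonzero
with probability at least $1/16$.
\end{proof}

\subsection{Parameters and Secret Sharing}\label{sec:params}

For a security parameter $\lambda\ge2$, set
\[
B=2^{18}\lambda\lceil\log\lambda\rceil,\qquad n=16B,\qquad t=4B,\qquad
\theta=9B/2,\qquad s=8\lambda .
\]
Let $q=2^a$ be the least power of two greater than $(n+1)B$, and let
$\gamma$ generate $\F_q^*$. Since $q=\poly(\lambda)$, the field and $\gamma$
can be found in deterministic polynomial time. Put
\[
L=q^s,\qquad \delta=(15/16)^{B/18}.
\]
We have $q\le34B^2$ and $\log B\le20\lceil\log\lambda\rceil$, so
$a\le46\lceil\log\lambda\rceil$. Thus
$2sa+4\lambda\le740\lambda\lceil\log\lambda\rceil<B/200$. Since
$\delta\le2^{-B/200}$, it follows that
\begin{equation}\label{eq:params}
L^2\delta\le2^{-4\lambda}.
\end{equation}

Let $D=(t+1)B$, and let $\Pol$ be the set of polynomials in $\F_q[X]$ of
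degree less than $D$. For $p\in\Pol$ and $0\le j\le n$, define
\[
u_j(p)=\bigl(p(\gamma^{jB}),\,p(\gamma^{jB+1}),\,\dots,\,p(\gamma^{jB+B-1})\bigr)\in\F_q^B .
\]
We call $u_0(p)$ the \emph{secret} and $u_1(p),\dots,u_n(p)$ the
\emph{shares}. This is Shamir's scheme \cite{Sha79} with evaluation points
grouped as in a folded Reed--Solomon code \cite{GR08}. All $(n+1)B$
evaluation points are distinct, so interpolation gives the following.

\begin{ft}\label{ft:share}
For every $J\subseteq\{0,\dots,n\}$ of size $t+1$, the map
$p\mapsto(u_j(p))_{j\in J}$ is a bijection from $\Pol$ to $(\F_q^B)^J$.
Consequently:
\begin{enumerate}
\item If $p$ is uniform subject to $u_0(p)=z$, then any $t$ shares are
uniform and independent.
\item If $p\ne p'$, then $u_j(p)=u_j(p')$ for at most $t$ indices $j$.
\end{enumerate}
\end{ft}

\begin{defi}
Let $T\subseteq[n]\times\F_q^B$. A polynomial $p\in\Pol$ is \emph{heavy} for
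$T$ if $(j,u_j(p))\in T$ for at least $\theta$ indices $j\in[n]$.
\end{defi}

\begin{lemma}[List recovery, after \cite{PV05,GR08}]\label{lem:list}
If $|T|\le2^\lambda$, then at most $L$ polynomials are heavy for $T$.
\end{lemma}

Appendix~\ref{app:list} contains a full proof for our parameters.

\section{A Hash Function That Is Regular for Every Oracle}

\subsection{Notation}

Let $f\colon[n]\times\F_q^B\to\pmo$ be the oracle. For $p\in\Pol$, put
$x_j(p)=f(j,u_j(p))$ for $j\in[n]$. For $b\in[B]$, put
\[
G_b^f(p)=\Gamma\bigl(x_{16b-15}(p),\dots,x_{16b}(p)\bigr).
\]
Read the secret $u_0(p)$ as a string of $aB\ge2B$ bits. Its first $B$ bits
form the \emph{mask} $\sigma(p)\in\pmo^B$, and its next $B$ bits form the
\emph{message} $v(p)\in\bset^B$. Our hash function is
\[
h^f(p)=\bigl(\sigma_1(p)\,G_1^f(p),\ \dots,\ \sigma_B(p)\,G_B^f(p)\bigr)\in\pmo^B .
\]
Evaluating it takes $n$ queries.

\subsection{Warm Up: Exact Independence}

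\begin{lemma}\label{lem:hide}
Fix any oracle $f$ and any $v\in\bset^B$. If $p$ is uniform in $\Pol$
subject to $v(p)=v$, then $h^f(p)$ is uniform in $\pmo^B$.
\end{lemma}

\begin{proof}
First let $p$ be uniform subject to $u_0(p)=z$. For $A\subseteq[B]$, the
product $\prod_{b\in A}G_b^f(p)$ is a polynomial of degree at most
$4|A|\le t$ in $x_1(p),\dots,x_n(p)$, by Lemma~\ref{lem:gadget}. Each of its
monomials is a function of at most $t$ shares. By Fact~\ref{ft:share}, its
expectation does not depend on $z$. These expectations are the Fourier
coefficients of the distribution of $G^f(p)=(G_b^f(p))_{b\in[B]}$. So this
distribution does not depend on $z$.

Now condition only on $v(p)=v$. By the above, $G^f(p)$ is independent of
$u_0(p)$, and hence of $\sigma(p)$. The mask $\sigma(p)$ is uniform, so
$h^f(p)$ is uniform.
\end{proof}

\subsection{The Binding Lemma}

Consider an algorithm that queries $f$ and may \emph{announce} strings in
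$\pmo^B$ during its run. A polynomial is heavy at a given time if it is
heavy for the set of queries made so far. A polynomial that is heavy stays
heavy, and one whose hash has been evaluated is heavy.

\begin{lemma}[Binding Lemma]\label{lem:bind}
Suppose that the algorithm makes at most $2^\lambda$ queries to a random $f$
and announces at most $K$ strings. Except with probability
$(1+K)2^{-4\lambda}$, both of the following hold.
\begin{enumerate}
\item[(a)] The polynomials that are heavy at the end have distinct values
under $h^f$.
\item[(b)] If $p$ is heavy at the end and $h^f(p)$ was announced at some
time, then $p$ was already heavy at that time.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the algorithm's coins, and any other oracles that it uses. List the
polynomials that become heavy as $p_1,p_2,\dots$, in order of time, breaking
ties by a fixed order on $\Pol$. By Lemma~\ref{lem:list}, the list has at
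most $L$ entries.

Fix $k\le L$. Condition on the run up to and including the query that makes
$p_k$ heavy, assuming there is such a query. This determines
$p_1,\dots,p_k$ and all strings announced before that query. The unqueried
entries of $f$ remain uniform and independent. A single query covers at most
one share of $p_k$, so exactly $\theta$ of the bits $x_j(p_k)$ have been
queried.

\medskip\noindent\textbf{Unpredictability of $h^f(p_k)$.}
Suppose that at most $\theta+t=17B/2$ of the bits $x_j(p_k)$ are fixed, and
the others are uniform and independent. At most $(17B/2)/9=17B/18$ blocks
contain nine or more fixed bits. So at least $B/18$ blocks contain at most
eight. Different blocks use different entries of $f$, and $\sigma(p_k)$ is
fixed. By Lemma~\ref{lem:gadget}, $h^f(p_k)$ equals any prescribed string
with probability at most $\delta$.

\medskip\noindent\textbf{Verifying (a).}
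Fix $i<k$, and condition also on the values of $f$ at all shares of $p_i$.
This determines $h^f(p_i)$. By Fact~\ref{ft:share}, it fixes at most $t$
further bits $x_j(p_k)$. Hence $h^f(p_k)=h^f(p_i)$ with probability at most
$\delta$.

\medskip\noindent\textbf{Verifying (b).}
Each string announced before $p_k$ became heavy is already determined. It
equals $h^f(p_k)$ with probability at most $\delta$.

\medskip
Summing over $k$, over $i$ and over the announced strings, the failure
probability is at most $(L^2+LK)\delta$. By \eqref{eq:params}, this is at
most $(1+K)2^{-4\lambda}$.
\end{proof}

\section{Commitments and Regular Functions (Proofs of Theorems~\ref{thm:com} and~\ref{thm:reg})}

\begin{proofof}{Theorem~\ref{thm:com}}
To commit to $v$, choose $p\in\Pol$ uniformly subject to $v(p)=v$. This can
be done exactly by tossing coins for the other bits of $u_0(p)$ and for
$u_1(p),\dots,u_t(p)$, and then interpolating. The commitment is
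$c=h^f(p)$, and the opening is $p$. The receiver checks that $h^f(p)=c$ and
outputs $v(p)$.

The first item is Lemma~\ref{lem:hide}. For the second, openings of one
commitment to different messages are distinct polynomials with the same
hash. Both are heavy once they have been checked. So
Lemma~\ref{lem:bind}(a), with $K=0$, bounds the probability by
$2^{-4\lambda}$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:reg}}
Identify $\Pol$ with $\bset^N$, where $N=aD=\Theta(\lambda^2\log^3\lambda)$.
Averaging Lemma~\ref{lem:hide} over $v$ shows that $h^f$ maps the uniform
distribution to the uniform distribution, for every $f$. So every string has
exactly $2^{N-B}$ preimages. Collision resistance is
Lemma~\ref{lem:bind}(a).

The image $c$ of a random input is uniform for every $f$, so it is
independent of $f$. We may therefore treat $c$ as part of the adversary's
coins and announce it before the first query, when no polynomial is heavy.
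By Lemma~\ref{lem:bind}(b), the adversary finds a preimage of $c$ with
probability at most $2\cdot2^{-4\lambda}$.
\end{proofof}

Below, we commit to a single bit by padding it with zeros. The bit contained
in an opening $p$ is the first bit of $v(p)$.

\section{Perfect Zero Knowledge Arguments (Proofs of Theorems~\ref{thm:zk} and~\ref{thm:nizk})}

\subsection{A Preliminary Lemma}

We use the PCP theorem \cite{AS98,ALMSS98,Din07} in the following form. For
every $\NP$ relation with language $\Lang$, there are a constant $\eta>0$
and a polynomial-time map from instances $x$ to 3-CNF formulas. A witness
for $x$ can be converted in polynomial time into a satisfying assignment. If
$x\notin\Lang$, every assignment violates at least an $\eta$ fraction of the
clauses.

The next lemma is a simple zero knowledge PCP in the style of
\cite{DFK+92}. It uses the three-party decomposition of \cite{IKOS09,GMO16}.

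\begin{lemma}\label{lem:pcp}
For every $\NP$ relation there is a constant $\epsilon>0$ such that each
instance $x$ has a polynomial-time computable list of tests on strings
$\pi\in\bset^\ell$. The number $M$ of tests is a power of two, test $e$
reads a set $I(e)$ of $O(1)$ positions, and $\ell,M\le\poly(|x|)$. Moreover:
\begin{enumerate}
\item Given a witness, one can efficiently sample a string $\pi$ that passes
all tests.
\item For each $e$, the distribution of $\pi|_{I(e)}$ is the same for all
witnesses, and it can be sampled efficiently from $x$ and $e$.
\item If $x\notin\Lang$, every string fails at least an $\epsilon$ fraction
of the tests.
\end{enumerate}
Both samplers are exact and use fair coins.
\end{lemma}

\begin{proof}
Replace each clause $l_1\vee l_2\vee l_3$ by the equations
$z+(1+l_1)(1+l_2)=0$ and $z(1+l_3)=0$ over $\F_2$, where $z$ is a new
variable. This gives equations $Q_1=0,\dots,Q_m=0$ of degree at most two,
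each in at most three variables. A witness yields a solution $w$. If
$x\notin\Lang$, every assignment violates at least $\eta m/2$ equations.

Write $w=w^0+w^1+w^2$, with superscripts in $\Z_3$. Each monomial of
$Q_c(w^0+w^1+w^2)$ involves at most two of the three summands. So we can fix
polynomials $Q_{c,i}$ with
\[
Q_c(w^0+w^1+w^2)=\sum_{i\in\Z_3}Q_{c,i}(w^i,w^{i+1}).
\]
The sampler chooses $w^0,w^1,w^2$ uniformly subject to having sum $w$,
chooses uniform bits $r_c^i$, and sets
\begin{equation}\label{eq:y}
y_c^i=Q_{c,i}(w^i,w^{i+1})+r_c^i+r_c^{i+1}.
\end{equation}
The string $\pi$ consists of all the $w^i$, $r_c^i$ and $y_c^i$. Test
$(c,i)$ checks \eqref{eq:y} and checks that $y_c^0+y_c^1+y_c^2=0$. We add
trivial tests until the total is a power of two, so that $M\le6m$.

The first item is immediate. For the second, test $(c,i)$ reads $w^i$ and
$w^{i+1}$ on the variables of $Q_c$, the bits $r_c^i$ and $r_c^{i+1}$, and
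the three bits $y_c^0,y_c^1,y_c^2$. The $w$-bits and $r$-bits that it reads
are uniform and independent. The bit $y_c^{i+1}$ is uniform and independent
of them, because it is masked by $r_c^{i+2}$. The other two $y$-bits are
determined by the two checks.

For the third item, take any string and let $w=w^0+w^1+w^2$. If all three
tests $(c,i)$ pass, then summing \eqref{eq:y} over $i$ gives $Q_c(w)=0$. So
each violated equation causes a failed test, and $\epsilon=\eta/12$ works.
\end{proof}

Put $k=\lceil3\lambda/\epsilon\rceil$, so that
$(1-\epsilon)^k\le2^{-3\lambda}$.

Both soundness proofs use the following notion. The \emph{content} of a
string $c\in\pmo^B$ at a given time is the bit contained in the first
polynomial $p$, in a fixed order on $\Pol$, that is heavy at that time and
has $h^f(p)=c$. If there is no such $p$, the content is $0$. The content is
determined by $f$ and the run so far. If (a) and (b) of
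Lemma~\ref{lem:bind} hold and $c$ has been announced by that time, then
every verified opening of $c$ contains this bit.

\subsection{The Interactive Argument}

\begin{proofof}{Theorem~\ref{thm:zk}}
The protocol has $k$ sequential rounds. In each round, the prover samples a
fresh $\pi$ and commits to each of its bits independently. The verifier
sends a uniform test $e$. The prover opens the positions in $I(e)$, and the
verifier checks the openings and the test. The prover treats a malformed
message as the first test. Completeness is immediate.

\medskip\noindent\textbf{Soundness.}
Let $x\notin\Lang$, and announce each commitment when it is sent. In each
round, the contents of the $\ell$ commitments form a string that is
determined by $f$ and the run before the test is chosen. So these strings
pass all $k$ tests with probability at most $2^{-3\lambda}$. If (a) and (b)
of Lemma~\ref{lem:bind} hold, the verifier accepts only in that event. The
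soundness error is thus at most $2^{-3\lambda}+(1+k\ell)2^{-4\lambda}$.

\medskip\noindent\textbf{Zero knowledge.}
Fix the oracle, the verifier's coins and the previous rounds. For a test
$e$, let $\mathcal D_e$ be the joint distribution of the honest prover's
$\ell$ commitments and its openings at $I(e)$. By Lemma~\ref{lem:hide}, the
commitments outside $I(e)$ are uniform and independent of everything else in
$\mathcal D_e$. So Lemma~\ref{lem:pcp} lets us sample $\mathcal D_e$ exactly
without a witness.

The simulator picks a uniform $e$, samples $(\mathbf c,\mathbf p)$ from
$\mathcal D_e$, and sends the commitments $\mathbf c$. The attempt succeeds
if the verifier answers $e$. Write $e(\mathbf c)$ for the verifier's answer.
The attempt succeeds with output $(\mathbf c,\mathbf p)$ with probability
$\mathcal D_{e(\mathbf c)}(\mathbf c,\mathbf p)/M$. This is $1/M$ times the
probability of that output in a real round. So an attempt succeeds with
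probability exactly $1/M$, and a successful attempt has the real
distribution.

The simulator makes up to $M\lceil\log 2k\rceil$ attempts per round,
rewinding the verifier after each unsuccessful one. A round fails with
probability at most $1/(2k)$, and this probability does not depend on the
coins or the history. Hence the simulator fails with probability at most
$1/2$, and conditioned on not failing its output is exact.
\end{proofof}

\subsection{The Non-Interactive Argument}

\begin{proofof}{Theorem~\ref{thm:nizk}}
We use two more oracles, independent of $f$. The first is
$H\colon\bset^{2B}\to\bset^B$. The second, $C$, maps a pair $(x,\rho)$ with
$\rho\in\bset^B$ to a tuple $\mathbf e$ of $k$ tests for $x$.

The prover concatenates $k$ independent samples from Lemma~\ref{lem:pcp} and
pads with zeros, obtaining a string $\Pi$ whose length is a power of two. It
commits to each bit of $\Pi$ independently. It builds the Merkle tree of
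these commitments using $H$; call the root $\rho$. Let
$\mathbf e=C(x,\rho)$, and let $I(\mathbf e)$ be the set of positions read
when the $i$th test is applied to the $i$th sample, for all $i\in[k]$. The
proof consists of $\rho$ and, for each position in $I(\mathbf e)$, the
opening and the authentication path. The verifier recomputes $\mathbf e$ and
checks the openings, the paths and the tests.

Completeness is immediate. The proof has
$O(\lambda)\cdot(N+B\log|\Pi|)\le\poly(\lambda)\cdot\log|x|$ bits.

\medskip\noindent\textbf{Soundness.}
We follow the standard extraction argument for Merkle trees
\cite{Val08,BCS16}. Run the adversary and then the verifier, and assume that
no query is repeated. Announce both halves of each query to $H$ when it is
made.

When $C$ is queried at $(x,\rho)$, define a string $\Pi^*$ as follows. For
each position, walk down from $\rho$. At each step, find the first earlier
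query to $H$ whose answer is the current label, and move to the appropriate
half of that query. If the walk reaches a leaf, record the current content
of its label. Otherwise record $0$. Consider three events.
\begin{itemize}
\item $E_1$: some answer of $H$ equals an earlier answer of $H$, a half of
the same or an earlier query to $H$, or the root in an earlier query to $C$.
This has probability at most $3\cdot2^{2\lambda-B}\le2^{-2\lambda}$.
\item $E_2$: (a) or (b) of Lemma~\ref{lem:bind} fails. With
$K\le2^{\lambda+1}$, this has probability at most $2^{-2\lambda}$.
\item $E_3$: for some query $(x,\rho)$ to $C$ with $x\notin\Lang$, the string
$\Pi^*$ passes the tests $C(x,\rho)$. Since $\Pi^*$ is determined by $f$ and
the earlier run, this has probability at most
$2^\lambda\cdot2^{-3\lambda}=2^{-2\lambda}$.
\end{itemize}

Suppose that the verifier accepts a proof for some $x\notin\Lang$, and that
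neither $E_1$ nor $E_2$ occurs. Consider one authentication path. Since
$E_1$ does not occur, its top query is the only query to $H$ with answer
$\rho$, and it was made before the query $(x,\rho)$. For the same reason,
each lower query on the path is the only one with its answer and was made
before the query above it. So the walk defining $\Pi^*$ follows this path,
and its leaf was announced before the query $(x,\rho)$. Since $E_2$ does not
occur, the opened bit is the content of that leaf.

All opened bits therefore agree with $\Pi^*$, and $E_3$ occurs. The soundness
error is at most $3\cdot2^{-2\lambda}\le2^{-\lambda}$.

\medskip\noindent\textbf{Independence of the witness.}
Fix $f$ and $H$. For a fixed tuple $\mathbf e$, let $\mathcal D_{\mathbf e}$
be the distribution of the proof when the prover uses $\mathbf e$ in place
of $C(x,\rho)$. Such a proof is a function of the openings at $I(\mathbf e)$
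and the commitments elsewhere. By Lemma~\ref{lem:hide}, the latter are
uniform and independent of the former. By Lemma~\ref{lem:pcp}, the former
can be sampled exactly without a witness. So $\mathcal D_{\mathbf e}$ does
not depend on the witness and can be sampled efficiently.

The prover computes $\rho$ without using $C$. Hence, for every fixed $C$, it
outputs a given proof $z$ with root $\rho$ with probability
\begin{equation}\label{eq:real}
\mathcal D_{C(x,\rho)}(z).
\end{equation}
This proves the second item.

\medskip\noindent\textbf{Simulation.}
The simulator picks a uniform $\mathbf e$, samples $z$ from
$\mathcal D_{\mathbf e}$, and programs $C(x,\rho):=\mathbf e$, where $\rho$
is the root in $z$. Only the finite table $C(x,\cdot)$ is affected. Fix a
value of this table, and let $\alpha$ be its probability under the uniform
distribution. The simulator produces this table together with $z$ with
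probability
\[
M^{-k}\cdot\mathcal D_{C(x,\rho)}(z)\cdot\alpha M^{k}
=\alpha\cdot\mathcal D_{C(x,\rho)}(z).
\]
By \eqref{eq:real}, the real experiment gives the same probability.
\end{proofof}

\section{Additional Consequences}\label{sec:cons}

\subsection{Consequences for Concrete Hash Functions}

Lemma~\ref{lem:hide} assumes nothing about $f$. So the commitment scheme
remains perfectly hiding when the oracle is replaced by any concrete hash
function, even one chosen by the receiver. The same holds for the zero
knowledge of Theorem~\ref{thm:zk} and for the second item of
Theorem~\ref{thm:nizk}. Only binding, soundness and the programmed
simulation use the randomness of the oracle.

\subsection{Consequences for the Barrier to One-Way Permutations}

The usual attack on permutations built from a random oracle \cite{Rud88}
extends to regular functions with few preimages. A related bound on the
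number of solutions appears in \cite{RSS17}. We include the short argument,
because together with Theorem~\ref{thm:reg} it shows where the barrier ends.

\begin{prop}\label{prop:small}
Suppose that $g^f$ is computed deterministically with at most $d$ queries,
and that for every $f$, every point of its codomain has exactly $R\ge1$
preimages. Then $g^f$ can be inverted, for every $f$ and every target, with
at most $2Rd(d+1)$ queries.
\end{prop}

\begin{proof}
Let $y$ be the target. In each round, choose an oracle $f'$ consistent with
all answers so far, and list the $R$ preimages of $y$ under $g^{f'}$. Query
$f$ at every point read by these $R$ computations. Then evaluate $g^f$ on
the $R$ listed inputs, and stop if one of them maps to $y$.

Fix a true preimage $x^*$, and let $S$ be the set of at most $d$ points read
by $g^f(x^*)$. In a round that does not stop, $x^*$ is not on the list. Some
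point of $S$ that was unknown at the start of the round must be read by one
of the listed computations. Otherwise, the oracle equal to $f$ on $S$ and to
$f'$ elsewhere would give $y$ at least $R+1$ preimages. So each such round
reveals a new point of $S$, and there are at most $d+1$ rounds.
\end{proof}

\begin{cor}
Among polynomial-time oracle constructions that are exactly regular for
every oracle, those with polynomially many preimages per point can be
inverted with polynomially many queries. Security against $2^\lambda$
queries requires at least $2^\lambda/\poly(\lambda)$ preimages per point, and
it is achieved with $2^{O(\lambda^2\log^3\lambda)}$.
\end{cor}

\section{Open Problems}

Our security proofs need the oracle to be random. They do not base perfect
hiding on one-way functions or on collision resistance in the plain model.
It would be interesting to find a standard assumption on $f$ under which
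$h^f$ is collision resistant.

We have considered only classical adversaries. The quantum algorithm of
\cite{YZ24} solves a closely related problem, and we expect a variant of it
to break our scheme. Is there a commitment scheme that is perfectly hiding
for every oracle and binding against superposition queries to a random one?

Finally, our constants are large and our openings have nearly quadratic
length. Can the openings be shortened to $O(\lambda)$ bits?

\appendix

\section{Missing Proof From Section~\ref{sec:params}}\label{app:list}

The argument is that of Guruswami and Rudra \cite{GR08}, which builds on
Parvaresh and Vardy \cite{PV05}. We need only the bound on the list size,
and no decoding algorithm.

\begin{proofof}{Lemma~\ref{lem:list}}
Put $\nu=100s$ and $\Delta=\nu\theta(B-s+1)$. Each pair
$(j,(w_0,\dots,w_{B-1}))\in T$ gives the points
\[
(\gamma^{jB+i},\,w_i,\,w_{i+1},\,\dots,\,w_{i+s-1})\in\F_q^{s+1},
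\qquad 0\le i\le B-s .
\]
There are at most $2^\lambda B$ points in total.

\medskip\noindent\textbf{Interpolation.}
Give $X$ weight $1$, and give each of $Y_1,\dots,Y_s$ weight $D$. We seek a
nonzero $A\in\F_q[X,Y_1,\dots,Y_s]$ of weighted degree less than $\Delta$
that vanishes to order $\nu$ at each point. Vanishing to order $\nu$ means
that $A$ has no monomial of total degree less than $\nu$ once the point is
translated to the origin.

Rounding down the coordinates of any $\xi\in\mathbb R_{\ge0}^{s+1}$ with
$\xi_0+D(\xi_1+\dots+\xi_s)<\Delta$ gives the exponents of an allowed
monomial. So the number of allowed monomials is at least the volume of this
simplex, which is
\[
\frac{\Delta^{s+1}}{(s+1)!\,D^s}.
\]
Each point imposes $\binom{\nu+s}{s+1}\le(\nu+s)^{s+1}/(s+1)!$ homogeneous
linear conditions. Since $s\le B/100$ and $B\ge2^{18}$,
\[
\frac{\Delta}{D(\nu+s)}
=\frac{\nu}{\nu+s}\cdot\frac{\theta}{t+1}\cdot\frac{B-s+1}{B}
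\ge\frac{100}{101}\cdot1.124\cdot0.99>1.1 .
\]
We have $1.1^8>2$, $s=8\lambda$ and $D\ge B$. Therefore
\[
\frac{\Delta^{s+1}}{D^s}>1.1^{s+1}\,D\,(\nu+s)^{s+1}>2^\lambda B\,(\nu+s)^{s+1}.
\]
There are more unknowns than conditions, so $A$ exists. Its total degree in
$Y_1,\dots,Y_s$ is less than $\Delta/D\le9\nu/8<q$.

\medskip\noindent\textbf{Heavy polynomials satisfy an identity.}
Let $p$ be heavy. The polynomial
$A(X,p(X),p(\gamma X),\dots,p(\gamma^{s-1}X))$ has degree less than
$\Delta$. It is divisible by $(X-\gamma^{jB+i})^\nu$ whenever
$(j,u_j(p))\in T$ and $0\le i\le B-s$. These are at least $\theta(B-s+1)$
distinct roots, of total multiplicity at least $\Delta$. Hence
\begin{equation}\label{eq:identity}
A\bigl(X,p(X),p(\gamma X),\dots,p(\gamma^{s-1}X)\bigr)=0 .
\end{equation}

\medskip\noindent\textbf{Counting the solutions.}
Let $\zeta$ be a root of $E(X)=X^{q-1}-\gamma$ in an extension of $\F_q$.
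Then $\zeta^q=\gamma\zeta$, so the conjugates $\zeta^{q^i}=\gamma^i\zeta$
take $q-1$ distinct values. Thus $E$ is irreducible.

Divide $A$ by the largest power of $E(X)$ that divides it. This preserves
\eqref{eq:identity} and the degrees in $Y_1,\dots,Y_s$, and it ensures that
$A(\zeta,Y_1,\dots,Y_s)\ne0$. Each $Y_i$ has degree less than $q$ in $A$.
So substituting $Y^{q^{i-1}}$ for $Y_i$ sends distinct monomials to distinct
powers of $Y$, and
\[
\widetilde A(Y)=A\bigl(\zeta,Y,Y^q,\dots,Y^{q^{s-1}}\bigr)
\]
is a nonzero polynomial of degree less than $q^s$.

The coefficients of $p$ lie in $\F_q$, so
$p(\gamma^i\zeta)=p(\zeta^{q^i})=p(\zeta)^{q^i}$. By \eqref{eq:identity},
$p(\zeta)$ is a root of $\widetilde A$. Finally, $\deg p<D\le q-1$, so
$p(\zeta)$ determines $p$. There are therefore at most $q^s=L$ heavy
polynomials.
\end{proofof}

\end{document}
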